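\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\g{\nabla}
\def\p{\partial}
\def\div{\operatorname{div}}
\def\les{\lesssim}

\begin{document}
\title[Uniqueness with unbounded density]{Uniqueness of weak solutions with unbounded density to the two-dimensional compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak solutions with higher regularity to the compressible Navier-Stokes equations are studied in the hope that they are unique. The known uniqueness theorems for such solutions need a bounded density. We prove uniqueness on the two-dimensional torus when the density is only in $L^q$ for a large finite $q$. The result holds for large data, with vacuum, for all $\gamma\ge1$ and all viscosities. We also construct the solution, locally in time in general and globally when the initial energy is small. The velocity need not satisfy an Osgood condition. Instead we show that the strain created by the pressure is square integrable along particle paths, with a bound that is only logarithmic in the length scale. This follows from a sharp inequality for Newtonian fields, which reduces on each straight line to the isoperimetric inequality.
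\end{abstract}
\maketitle

\section{Introduction}

Lions \cite{L} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} constructed global finite energy weak solutions of the barotropic compressible Navier-Stokes equations, by methods that give no information on uniqueness. Hoff \cite{H1,H2} and Desjardins \cite{Des} found solutions with more regularity, whose density is bounded and whose material acceleration is controlled. Huang, Xin and Yan \cite{HXY} carried this theory to a disc with no-slip boundary, with a density that lies only in $L^{q}$ for a large finite $q$. Wang and Zhong \cite{WZ1,WZ2} obtained further existence theorems in this class. As explained in \cite{HXY}, the purpose of the extra regularity is to reach uniqueness. None of these three papers proves it.

To our knowledge, all earlier uniqueness theorems for multidimensional weak solutions without symmetry require that at least one of the two densities be bounded. Hoff \cite{H3} and Germain \cite{Ge} assume in addition that a velocity is Lipschitz. Danchin, Fanelli and Paicu \cite{DFP} and Liao and Zodji \cite{LZ} obtain a Lipschitz velocity from striated regularity of the density. Danchin and Mucha \cite{DM} treat bounded densities with vacuum when the pressure is linear. Szlenk \cite{Sz} treats bounded densities for the system without inertia.

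The difficulty is that $\g u$ is a singular integral of the pressure, just as it is a singular integral of the vorticity for the Euler equations. For those, Yudovich's theorem \cite{Y} covers bounded vorticity, while uniqueness fails for vorticity in $L^q$, at least with a force (Vishik \cite{V}). We show that compressible viscous flow behaves differently: in two dimensions it is well posed for densities in $L^q$.

On $\T^2=\R^2/\mathbb Z^2$ we consider
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\div(\rho u)=0,\\
&(\rho u)_t+\div(\rho u\otimes u)+\g p=Lu:=\mu\Delta u+\lambda\g\div u,\\
&(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{aligned}\right.
\end{equation}
where
\[
p=\rho^\gamma,\qquad \gamma\ge1,\qquad \mu>0,\qquad \nu:=\mu+\lambda>0 .
\]
We write $\bar f$ for the mean of $f$, $\|f\|_r$ for its $L^r$ norm, and $\dot f=f_t+u\cdot\g f$. The mean density $\bar\rho$ is constant in time. The energy is
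\[
E=\int\Big(\frac12\rho|u|^2+\rho\int_{\bar\rho}^\rho\frac{s^\gamma-\bar\rho^\gamma}{s^2}\,ds\Big)dx,
\]
and $E_0$ is its initial value. A \emph{weak solution with higher regularity} on $[0,T]$ is a distributional solution of \eqref{ns} with $\dot u\in L^2_{loc}((0,T];H^1)$ and
\begin{equation}\label{class}
0\le\rho\in L^\infty(0,T;L^q),\quad u\in L^\infty(0,T;H^1),\quad \sqrt\rho\,\dot u,\ \sqrt t\,\g\dot u\in L^2((0,T)\times\T^2).
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $P_0$ with the following property. Let $P_0\gamma\le q<\infty$, and assume that
\[
0\le\rho_0\in L^q(\T^2),\qquad \bar\rho>0,\qquad u_0\in H^1(\T^2).
\]
\begin{enumerate}
\item For every $T>0$, problem \eqref{ns} has at most one weak solution with higher regularity on $[0,T]$.
\item If $\|\rho_0\|_q+\|u_0\|_{H^1}\le N$, such a solution exists on $[0,T_0]$, where $T_0>0$ depends only on $\mu,\lambda,\gamma,q,\bar\rho,N$. It satisfies $p\le 2\nu/(\gamma t)$ there.
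\item There is $\varepsilon_0>0$, depending on the same quantities, such that the solution is global if $E_0\le\varepsilon_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) is the main assertion. It involves no smallness, no lower or upper bound for the density, and no derivative of the density. The class \eqref{class} is the periodic counterpart, for $H^1$ velocities, of the class in \cite{HXY}. We do not treat the no-slip wall, where the bound $p\les1/t$ used below is not available. We do not treat three dimensions either, because Lemma \ref{iso} is planar. The constant $P_0$ is not optimized.
\end{remark}

\begin{remark}
The bound $p\les1/t$ makes $u$ log-Lipschitz with a constant of order $1/t$. This is not integrable, so Yudovich's argument does not apply. The same obstacle occurs for the Newtonian repulsion model $\rho_t+\div(\rho\g\Delta^{-1}(\rho-\bar\rho))=0$, where the $1/t$ bound and uniqueness for bounded data are known \cite{LiZ,BLL,SV}. Our proof, with $\gamma=1$ and $w=Z=0$, gives uniqueness for this model on $\T^2$ in $L^\infty_tL^q_x$ for $q\ge P_0$.
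\end{remark}

Let $X_1,X_2$ be the flows of two solutions with the same data. For two particles $a,b$, write $[f]=f(a)-f(b)$, and let $d$ be the sum of their distances in the two flows. We estimate
\begin{equation}\label{defM}
M(T)=\operatorname*{ess\,sup}_{a,b}\ \sup_{0<t\le T}\frac{|[Y]|}{\Omega},\qquad
Y=X_1-X_2+Z(X_1),\qquad \Omega=t^\kappa d^{1/2}e^{\varepsilon\mathcal H}.
\end{equation}
The corrector $Z$, defined in \eqref{defZ}, removes the inertia. The function $\mathcal H$, defined in \eqref{defH}, sums the local averages of $tp$ over all scales larger than $d$. It is at most of order $\log(4/d)$, and yet it grows at a rate proportional to the square of the strain. The weight $\Omega$ therefore absorbs the logarithmic loss. Uniqueness comes from the following statement.

\begin{proposition}\label{key}
There are absolute constants $\varepsilon,\kappa,P_0$ such that, if $q\ge P_0\gamma$ and $T$ is small enough, then $M(T)<\infty$ and $M(T)\le\frac12M(T)$.
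\end{proposition}

Several tools are borrowed. The estimates for $\dot u$ are Hoff's \cite{H1}, and the splitting of the velocity is that of \cite{SWZ}. The corrector is a Lagrangian version of the quantity $\Delta^{-1}\div(\rho u)$ of \cite{L,Des}. Negative norms for differences appear in \cite{H3,DM}, maximal functions along flows in \cite{CD}, and time-dependent H\"older exponents in \cite{BC}.

\section{Preliminaries}

In Sections 2--6, $(\rho_i,u_i)$, $i=1,2$, are two solutions in the class \eqref{class} with the same data, and $P:=q/\gamma\ge200$. Thus $\rho_i$ and $p_i$ are bounded in $L^P$. The letters $C,c$ denote \emph{absolute} positive constants. The constant implied by $\les$ may depend on the parameters and on the two solutions, but not on $t$ or $T$. We take $T\le1$ and decrease it finitely many times.

\subsection{Decomposition of the velocity}
Let $|z|_\T$ be the distance from $z$ to $\mathbb Z^2$, and let $K$ be the periodic kernel with $K*f=\g\Delta^{-1}(f-\bar f)$. Then $K(z)-z/(2\pi|z|^2)$ is smooth for $|z|\le\frac12$, and
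\begin{equation}\label{kernel}
|\g^kK(z)|\le C|z|_\T^{-1-k}\quad(k\le2),\qquad |K(z)-K(z')|\le\frac{C|z-z'|}{|z|_\T|z'|_\T}.
\end{equation}
By the mass equation, the momentum equation reads $\rho\dot u=Lu-\g p$. Hence
\[
u_i=\bar u_i+v_i+w_i,\qquad v_i=\nu^{-1}K*p_i,\qquad Lw_i=\rho_i\dot u_i,\qquad \bar w_i=0.
\]

\begin{lemma}\label{basic}
Let $h=1+\sum_i(\|\sqrt{\rho_i}\dot u_i\|_2+\sqrt t\|\g\dot u_i\|_2)\in L^2(0,T)$. Then
\[
\|\g u_i\|_{20}\les h,\qquad\|\g u_i\|_{5/2}\les h^{1/4},\qquad\|\dot u_i\|_{L^3(\rho_idx)}\les t^{-3/16}h .
\]
Moreover, a constant multiple $g$ of $t^{-8/17}h$ satisfies
\[
\|\dot u_i\|_{L^{18}(\rho_idx)}+\|\g^2w_i\|_{16}+\|w_i\|_{C^{1,1/2}}+\|\div u_i-p_i/\nu\|_\infty\le g,
\]
and $\Gamma(t):=\int_0^tg\,ds\les t^{1/34}$.
\end{lemma}
\begin{proof}
Since $\int\rho\dot u\,dx=0$, we have $\|\dot u\|_r\les\|\g\dot u\|_2\le t^{-1/2}h$ for each $r<\infty$. Interpolating $L^3(\rho dx)$ between the exponents $2$ and $18$, and $L^{18}(\rho dx)$ between $2$ and $36$, gives the bounds for $\dot u$. Next,
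\[
\|\g w\|_{20}\les\|\rho\dot u\|_{20/11}\les h,\qquad \|w\|_{W^{2,16}}\les\|\dot u\|_{L^{18}(\rho dx)},\qquad \|\g v\|_{20}\les1 .
\]
Finally, $\|\g u\|_{5/2}\le\|\g u\|_2^{3/4}\|\g u\|_{10}^{1/4}$ and $\div u-p/\nu=\div w-\bar p/\nu$.
\end{proof}

\subsection{Particle paths}
We have $u_i\in L^1(0,T;W^{1,20})$ and $\div u_i\ge-g$, so the theory of \cite{DL,A} applies. It provides a flow $X_i(t,a)\in\R^2$, defined for a.e.\ $a\in[0,1)^2$, with the following properties.
\begin{itemize}
\item If $f\in L^2_{t,x}$ and $f_t+u_i\cdot\g f=k\in L^1_{t,x}$, then $f(t,X_i(t,a))$ is absolutely continuous with derivative $k(t,X_i(t,a))$ for a.e.\ $a$.
\item The density is renormalized, and $\rho_i\,dx=(X_i)_\#\pi_0$, where $\pi_0=\rho_0\,da$ and $\#$ denotes the push-forward to $\T^2$.
\end{itemize}
Statements about particles are understood $\pi_0$-almost everywhere, and $|f|_r$ is the norm of $f$ in $L^r(\pi_0)$. Put
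\[
\delta=X_1-X_2,\qquad U_i=u_i(X_i),\qquad U=U_1-U_2=\dot\delta,
\]
\[
d=d(a,b)=|X_1(a)-X_1(b)|_\T+|X_2(a)-X_2(b)|_\T .
\]
Then $U_i\in H^1(0,T;L^2(\pi_0))$, with $\dot U_i=\dot u_i(X_i)$ and $U_i(0)=u_0$. Conservation of momentum gives
\begin{equation}\label{mean}
\int U\,d\pi_0=\int\delta\,d\pi_0=0 .
\end{equation}
For small $T$ we have $|\delta|\le\frac18$, and therefore $|[\delta]|\le d$.

\begin{lemma}\label{transfer}
Let $1<r,s<\infty$. If $\frac1r\ge\frac1s+\frac1P$, then
\begin{equation}\label{tr1}
|f(X_i)|_r\les\|f\|_s,\qquad\|(X_i)_\#(k\pi_0)\|_r\les|k|_s .
\end{equation}
If $\frac1r\ge\frac1s+\frac1{18}+\frac1P$, then
\begin{equation}\label{tr2}
\begin{aligned}
|f(X_1)-f(X_2)|_r&\les|\delta|_{18}\|\g f\|_s,\\
\|(X_1)_\#(k\pi_0)-(X_2)_\#(k\pi_0)\|_{W^{-1,r}}&\les|\delta|_{18}|k|_s .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The bounds \eqref{tr1} follow from H\"older's inequality and $\rho_i\in L^\infty L^P$. For \eqref{tr2}, use
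\[
|f(X_1)-f(X_2)|\le C|\delta|\big(\mathcal M\g f(X_1)+\mathcal M\g f(X_2)\big),
\]
where $\mathcal M$ is the maximal function, and then \eqref{tr1}. For the second bound, apply this with $f$ a test function.
\end{proof}

\subsection{Upper bound of the pressure}
Assume $\gamma\Gamma(T)\le\frac12$, and define $\Lambda$ by
\[
\frac1{\Lambda(t)}=\frac\gamma\nu\int_0^te^{-\gamma(\Gamma(t)-\Gamma(s))}ds .
\]
Then
\[
\Lambda'=-\frac\gamma\nu\Lambda^2+\gamma g\Lambda,\qquad\frac1{\gamma t}\le\frac\Lambda\nu\le\frac2{\gamma t}.
\]
Put $m_i=p_i/\Lambda$, $\sigma=\log\rho_1(X_1)-\log\rho_2(X_2)$ and $\varpi_i=\rho_i^{\gamma-1}(X_i)$. Note that $p_i\,dx=(X_i)_\#(\varpi_i\pi_0)$ and $|\varpi_i|_P\les1$.

\begin{lemma}\label{press}
We have $0\le m_i\le1$ and
\begin{equation}\label{meq}
\p_tm_i+\div(m_iu_i)\ge\Big(\frac\Lambda\nu-2\gamma g\Big)m_i .
\end{equation}
Moreover $|\sigma|\le1/\gamma$. In particular, $\varpi_1\le3\varpi_2$ and $|\varpi_1-\varpi_2|\les\varpi_2|\sigma|$ pointwise.
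\end{lemma}
\begin{proof}
Along a path, $\dot p=-\gamma p\div u\le-\frac\gamma\nu p^2+\gamma gp$. Integrating the resulting linear inequality for $1/p$ gives $p\le\Lambda$. Next,
\[
\p_tm+\div(mu)=-m\Big((\gamma-1)\div u+\frac{\Lambda'}\Lambda\Big)\ge\frac\Lambda\nu\big(\gamma-(\gamma-1)m\big)m-2\gamma gm,
\]
and $\gamma-(\gamma-1)m\ge1$. Finally, $|\dot\sigma+A\sigma|\le2g$, where
\begin{equation}\label{defA}
A=\frac{p_1(X_1)-p_2(X_2)}{\nu\sigma}\ge0\qquad(A=0\text{ if }\sigma=0).
\end{equation}
Since $\sigma(0)=0$, we get $|\sigma|\le2\Gamma\le1/\gamma$.
\end{proof}

\section{An inequality for Newtonian fields}

In this section we identify $\R^2$ with $\mathbb C$.

\begin{lemma}\label{iso}
Let $0\le m\le1$ have compact support in $\R^2\setminus\{0\}$, and let
\[
v(x)=\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\,m(y)\,dy,\qquad W=\int m(x)\frac{x^2}{|x|^4}\,dx\in\mathbb C .
\]
Then
\begin{equation}\label{isoineq}
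\int m(x)\Big(|x|^{-2}+(v(x)-v(0))\cdot\g|x|^{-2}\Big)dx\ge\frac{|W|^2}{2\pi}.
\end{equation}
\end{lemma}
\begin{proof}
{\bf Step 1.} Symmetrizing in $x$ and $y$, we find
\[
\int m\,(v-v(0))\cdot\g|x|^{-2}dx=-\frac1{2\pi}\iint m(x)m(y)S(x,y)\,dxdy,
\]
where
\[
S=\Big(\frac x{|x|^4}-\frac y{|y|^4}\Big)\cdot\frac{x-y}{|x-y|^2}+\frac{(x\cdot y)(|x|^2+|y|^2)}{|x|^4|y|^4}.
\]
Let $\phi$ be the angle between $x$ and $y$, and let $e^s=|x|/|y|$. Then
\[
|x|^2|y|^2S=\frac{\cosh s-\cos\phi\cosh2s}{\cosh s-\cos\phi}+2\cos\phi\cosh s
=-\cos2\phi+\frac{2\cos\phi\sin^2\phi}{\cosh s-\cos\phi}.
\]
The term $-\cos2\phi$ produces exactly the right side of \eqref{isoineq}. Since $|x-y|^2=2|x||y|(\cosh s-\cos\phi)$, it remains to prove
\begin{equation}\label{goal}
I:=\iint m(x)m(y)\frac{\cos\phi\sin^2\phi}{|x||y||x-y|^2}\,dxdy\le\frac\pi2\int\frac{m}{|x|^2}\,dx .
\end{equation}

{\bf Step 2.} Write the line through $x$ and $y$ as $\alpha\mapsto\tau e^{i\vartheta}(1+i\tan\alpha)$, with $\tau>0$, $0\le\vartheta<2\pi$ and $|\alpha|<\pi/2$. Let $x$ and $y$ correspond to the parameters $\alpha$ and $\alpha'$. Then $|\phi|=|\alpha-\alpha'|$ and
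\[
|x|=\frac\tau{\cos\alpha},\qquad|x-y|=\frac{\tau|\sin\phi|}{\cos\alpha\cos\alpha'},\qquad
dxdy=|x-y|\frac{\tau^2\,d\alpha\,d\alpha'}{\cos^2\alpha\cos^2\alpha'}\,d\tau d\vartheta .
\]
The last identity is the Blaschke--Petkantschin formula \cite{Sa}. Let $f(\alpha)$ be the restriction of $m$ to the line. We obtain
\[
I=\iint J[f]\,\frac{d\tau}\tau d\vartheta,\qquad J[f]:=\iint_{\alpha<\alpha'}f(\alpha)f(\alpha')\sin2(\alpha'-\alpha)\,d\alpha d\alpha'.
\]
For fixed $\alpha$, the measure $\tau^{-1}d\tau d\vartheta$ corresponds to $|x|^{-2}dx$. Also $\int\cos^2\alpha\,d\alpha=\pi/2$. So \eqref{goal} follows once we show that
\begin{equation}\label{line}
J[f]\le\int f\cos^2\alpha\,d\alpha\qquad\text{whenever }0\le f\le1 .
\end{equation}

{\bf Step 3.} Let $z_f(\alpha)=\int_{-\pi/2}^\alpha f(s)e^{2is}ds$. Then $J[f]=\int\operatorname{Im}(\overline{z_f}\,dz_f)$. Follow the curve $z_f$, and then a translate of $z_{1-f}$. The resulting curve has length $\pi$, and it is closed because $z_{1-f}(\pi/2)=-z_f(\pi/2)$. The same relation shows that twice its signed area is $J[f]+J[1-f]$. The isoperimetric inequality for closed Lipschitz curves gives
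\[
J[f]+J[1-f]\le\frac\pi2 .
\]
On the other hand, $\int_{-\pi/2}^{\pi/2}\sin2|\alpha'-\alpha|\,d\alpha'=2\cos^2\alpha$. Hence
\[
J[1-f]=\frac\pi2-2\int f\cos^2\alpha\,d\alpha+J[f].
\]
The last two relations give \eqref{line}.
\end{proof}

We need a truncated periodic version. For $0\le m\le1$ on $\T^2$ and $0<R\le2$, put
\[
\chi_R(z)=\big(\max(|z|,R)^{-2}-16\big)_+,\qquad H[m](x,R)=\int m(x+z)\chi_R(z)\,dz,
\]
\[
W[m](x,R)=\int_{R<|z|<1/4}m(x+z)\frac{z^2}{|z|^4}\,dz .
\]

\begin{lemma}\label{trunc}
Let $v=K*m$. Then
\begin{gather}
0\le H\le C\log\frac4R,\qquad|\g_xH|+|\p_RH|\le\frac CR,\label{H1}\\
\Big|\int_{|z|_\T\ge R}\g K(z)m(x-z)dz\Big|+\sup_{|y-x|_\T\le R}\frac{|v(y)-v(x)|}R\le C(1+|W|),\label{H2}\\
H+\int m(x+z)\,(v(x+z)-v(x))\cdot\g\chi_R(z)\,dz\ge\frac{|W|^2}{4\pi}-C.\label{H3}
\end{gather}
\end{lemma}
\begin{proof}
The bounds \eqref{H1} follow from the formula for $\chi_R$. For $0<|z|<\frac14$, the entries of $\g K$ are, up to bounded terms, multiples of the real and imaginary parts of $z^2/|z|^4$. This gives the first bound in \eqref{H2}. The second follows by splitting the convolution at distance $2R$ from $x$ and using \eqref{kernel}.

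For \eqref{H3} we may assume $x=0$ and $R<\frac14$. Let $v'$ and $v''$ be the planar Newtonian fields of $m'=m1_{\{R<|z|<1/4\}}$ and of $m1_{\{|z|\le R\}}$. Then $H\ge\int m'|z|^{-2}dz-C$, and $m\g\chi_R=m'\g|z|^{-2}$. By Lemma \ref{iso}, $H$ and the contribution of $v'$ together are at least $|W|^2/(2\pi)-C$. Since $|v''|\le CR$, the contribution of $v''$ is bounded.

In $\{|z|<\frac14\}$, the field $v^*=v-v'-v''$ is a bounded gradient with divergence $-\bar m$. So
\[
v^*(z)-v^*(0)=S_0z-\tfrac12\bar mz+O(|z|^2),
\]
where $S_0$ is symmetric and trace free, and $|S_0|\le C$. These three terms contribute, respectively, $O(|W|)$, a nonnegative amount, and $O(1)$. Young's inequality gives \eqref{H3}.
\end{proof}

\section{A priori estimates of the weight $\Omega$}

For particles $a\ne b$ put
\begin{equation}\label{defH}
\mathcal H=\sum_iH[m_i](X_i(a),d)+C_\gamma\Gamma(t)\log\frac4d,\qquad\Theta=1+\sum_i\big|W[m_i](X_i(a),d)\big|.
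\end{equation}
The constant $C_\gamma$ depends only on $\gamma$ and is fixed in the next proof. We assume $C_\gamma\Gamma(T)\le1$. Since $v_i=(\Lambda/\nu)K*m_i$, estimate \eqref{H2} gives
\begin{equation}\label{ddot}
|[v_1(X_1)]|+|[v_2(X_2)]|\le\frac{C\Theta d}{\gamma t},\qquad\frac{|\dot d|}d\le\frac{C\Theta}{\gamma t}+Cg .
\end{equation}
As $\Theta\le C\log(4/d)$, Osgood's lemma shows that $d$ never vanishes.

\begin{lemma}\label{weight}
There are absolute constants $\varepsilon,c_0,C_1>0$ such that, for every $\kappa>0$, the weight $\Omega=t^\kappa d^{1/2}e^{\varepsilon\mathcal H}$ satisfies
\begin{gather}
t^\kappa d^{1/2}\le\Omega\le Ct^\kappa,\label{O1}\\
\Omega(a',c)\le C\,\Omega(a,b)\max\big\{(\varrho/d)^{1/4},(\varrho/d)^{3/4}\big\},\label{O2}\\
\frac{d}{dt}\log\Omega\ge\frac{\kappa-C_1}t+\frac{c_0\Theta^2}{\gamma t}-Cg .\label{O3}
\end{gather}
In \eqref{O2}, $a'\in\{a,b\}$, $c$ is any particle, $\varrho=d(a',c)$ and $d=d(a,b)$.
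\end{lemma}
\begin{proof}
By \eqref{H1},
\[
0\le\mathcal H\le C\log(4/d),\qquad|\mathcal H(a',c)-\mathcal H(a,b)|\le C(1+|\log(\varrho/d)|).
\]
Choosing $\varepsilon=1/(4C)$ gives \eqref{O1} and \eqref{O2}.

Now test \eqref{meq} with $\chi_{d(t)}(\cdot-X_i(t,a))$. With $x=X_i(t,a)$ and $H_i=H[m_i](x,d)$, this gives
\[
\dot H_i\ge\Big(\frac\Lambda\nu-2\gamma g\Big)H_i+\int m_i(x+z)\big(u_i(x+z)-u_i(x)\big)\cdot\g\chi_d\,dz-C\frac{|\dot d|}d .
\]
The part $w_i$ of $u_i$ contributes at most $Cg\log(4/d)$ in absolute value. For the part $v_i$ we use \eqref{H3}. Together with \eqref{ddot}, this yields
\[
\dot H_1+\dot H_2\ge\frac{c\Theta^2-C\Theta}{\gamma t}-C\gamma g\log\frac4d .
\]
Choose $C_\gamma$ so that the derivative of $\Gamma$ in \eqref{defH} cancels the last term. The remaining terms of $\frac d{dt}\log\Omega$ are $\kappa/t$ and bounded multiples of $\dot d/d$. Hence \eqref{O3} follows from \eqref{ddot} and Young's inequality.
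\end{proof}

Next we compare the two pressure-driven velocities. We write
\begin{equation}\label{split}
v_1(X_1)-v_2(X_2)=\mathcal V+\nu^{-1}(K*n)(X_2),\qquad n=(X_2)_\#\big((\varpi_1-\varpi_2)\pi_0\big),
\end{equation}
where
\[
\mathcal V(a)=\frac1\nu\int\Big(K(X_1(a)-X_1(c))-K(X_2(a)-X_2(c))\Big)\varpi_1(c)\,d\pi_0(c).
\]
By Lemma \ref{press} and \eqref{tr1},
\begin{equation}\label{nbound}
\|K*n\|_{C^{1/2}}\les\|n\|_4\les|\sigma|_6,\qquad\|n\|_{6/5}\les|\sigma|_{3/2}.
\end{equation}

\begin{lemma}\label{comm}
Suppose that, at some time $t$, we have $|[\delta]|\le\mathcal N\Omega$ for almost all pairs. Then, for almost all pairs,
\[
|[\mathcal V]|\le\frac{C_0\Theta}{\gamma t}\,\mathcal N\Omega+\nu^{-1}\|K*n\|_{C^{1/2}}\,d^{1/2},
\]
where $C_0$ is absolute.
\end{lemma}
\begin{proof}
Fix $a,b$, and let $\omega=\mathcal N\Omega(a,b)$. Let $\eta$ be a small absolute constant. If $\omega\ge\eta d$, the claim follows from \eqref{ddot} and \eqref{split}. So assume $\omega\le\eta d$.

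By Lemma \ref{press}, both push-forwards of $\nu^{-1}\varpi_1\pi_0$ have density at most $6/(\gamma t)$. For a particle $c$ put
\[
\varrho=d(a,c),\qquad z=X_1(a)-X_1(c),\qquad z'=X_2(a)-X_2(c).
\]
Then $z-z'=\delta(a)-\delta(c)$ and $\varrho=|z|_\T+|z'|_\T$.

{\bf Step 1.} Let $\varrho\le100d$, and set $r=\min(|z|_\T,|z'|_\T)$. By \eqref{O2}, $|z-z'|\le C\omega(\varrho/d)^{1/4}$. So \eqref{kernel} gives
\[
|K(z)-K(z')|\le C\omega\frac{(\varrho/d)^{1/4}}{\varrho\,r}\le C\omega d^{-1/4}\big(|z|_\T^{-7/4}+|z'|_\T^{-7/4}\big).
\]
These particles therefore contribute at most $C\omega/(\gamma t)$ to $\mathcal V(a)$. They satisfy $d(b,c)\le101d$, so the same bound holds for their contribution to $\mathcal V(b)$.

{\bf Step 2.} Let $\varrho>100d$. By \eqref{O2} and the smallness of $\eta$,
\[
|z-z'|\le C\omega(\varrho/d)^{3/4}\le\varrho/100 .
\]
Hence $0.49\varrho\le|z|_\T\le\varrho$. Let $e$ be a shortest representative of $X_1(b)-X_1(a)$, and let $e'=e+[\delta]$. Then $e'$ represents $X_2(b)-X_2(a)$, with $|e-e'|\le\omega$ and $|e|,|e'|\le2d$. The convex hull of $z,z',z+e,z'+e'$ stays at distance at least $0.4\varrho$ from $\mathbb Z^2$. By Taylor's formula,
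\[
K(z+e)-K(z)-K(z'+e')+K(z')=\g K(z)(e-e')+O\big(\omega d^{1/4}\varrho^{-9/4}\big).
\]
The error term contributes at most $C\omega/(\gamma t)$. The region $\{\varrho>100d\}$ contains $\{|z|_\T>100d\}$ and is contained in $\{|z|_\T>49d\}$. So, by \eqref{H2}, the main term contributes at most $C\Theta\omega/(\gamma t)$.
\end{proof}

\section{Short time a priori estimates of the inertial terms}

Define $j$ and $Z$ by
\begin{equation}\label{defZ}
j=(X_1)_\#(U\pi_0),\qquad-LZ=j,\qquad\bar Z=0 .
\end{equation}
This is possible by \eqref{mean}. Differentiating $\int\varphi(X_1)\cdot U\,d\pi_0$ in time gives
\begin{equation}\label{jeq}
j_t+\p_k(u_1^kj)=(X_1)_\#(\dot U\pi_0)=L(w_1-w_2)+\varkappa,
\end{equation}
where $\varkappa=(X_2)_\#(\dot U_2\pi_0)-(X_1)_\#(\dot U_2\pi_0)$. Since $U\in L^\infty(0,T;L^{18}(\pi_0))$, we have $Z\in L^\infty W^{2,16}$, $Z_t\in L^2W^{1,10}$ and $Z(0)=0$. This justifies the computations below. By \eqref{tr1},
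\begin{equation}\label{Z20}
\|\g Z\|_{20}\les\|j\|_{20/11}\les|U|_2 .
\end{equation}
With $Y=\delta+Z(X_1)$ as in \eqref{defM}, put
\[
\Psi=Z_t+u_1\cdot\g Z+w_1-w_2,\qquad\zeta=\|Z\|_{C^{1/2}},\qquad\beta(t)=\sup_{s\le t}\operatorname*{ess\,sup}_{a,b}|[Y](s)|,
\]
\[
\mathcal R=g(\beta+\zeta)+\|\g\Psi\|_8+|\sigma|_6 .
\]
By \eqref{mean}, $|\delta|_\infty\les\beta+\zeta$.

\begin{lemma}\label{inert}
For small $T$ and $t\le T$,
\[
|\delta(t)|_{18}\les\beta(t),\qquad\int_0^t\zeta^2ds\les t^{77/72}\beta(t)^2,\qquad\int_0^t\mathcal R\,ds\les t^{1/34}\beta(t).
\]
\end{lemma}
\begin{proof}
Let $\tilde\sigma=\sigma-(\div Z)(X_1)$. The quantities
\[
\mathcal D=\sup_{s\le t}|\delta|_{18},\qquad\mathcal S=\sup_{s\le t}|\tilde\sigma|_6,\qquad
\mathcal Z=\sup_{s\le t}\|\g Z\|_2+\Big(\int_0^t|U|_2^2\,ds\Big)^{1/2}
\]
are finite.

{\bf Step 1.} Estimate of $\Psi$. Write $LZ=\p_lS_l$, where each $S_l$ is linear in $\g Z$. We have
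\[
\p_t\p_lS_l+\p_k(u^k\p_lS_l)=\p_l\big(\p_tS_l+u\cdot\g S_l+S_l\div u-S_k\p_ku^l\big).
\]
Hence \eqref{jeq} becomes
\begin{equation}\label{Psi}
-L\Psi=\varkappa+\div Q(\g u_1,\g Z),
\end{equation}
with a constant bilinear map $Q$. By \eqref{tr2} and Lemma \ref{basic},
\[
\|\varkappa\|_{H^{-1}}\les t^{-3/16}h|\delta|_{18},\qquad\|\varkappa\|_{W^{-1,8}}\les g|\delta|_{18}.
\]
With \eqref{Z20}, this gives
\begin{equation}\label{Psi8}
\|\g\Psi\|_8\les g|\delta|_{18}+h|U|_2 .
\end{equation}

{\bf Step 2.} Estimate of $\tilde\sigma$. With $A$ as in \eqref{defA},
\[
\dot\sigma=-A\sigma+\frac{\bar p_1-\bar p_2}\nu-\div(w_1-w_2)(X_1)-\big(\div w_2(X_1)-\div w_2(X_2)\big).
\]
Substituting $w_1-w_2=\Psi-Z_t-u_1\cdot\g Z$, we get
\begin{align*}
\dot{\tilde\sigma}+A\tilde\sigma={}&-A\div Z(X_1)+\frac{\bar p_1-\bar p_2}\nu+\big(\p_lu_1^k\p_kZ^l-\div\Psi\big)(X_1)\\
&-\big(\div w_2(X_1)-\div w_2(X_2)\big).
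\end{align*}
Here $0\le A\les p_1(X_1)$, which is bounded in $L^{P-1}(\pi_0)$. Also $|\bar p_1-\bar p_2|\les|\sigma|_6\les|\tilde\sigma|_6+|U|_2$. We discard the damping term $A\tilde\sigma$ and use Lemma \ref{transfer}, \eqref{Z20} and \eqref{Psi8}. This gives
\[
|\tilde\sigma(t)|_6\les\int_0^t\big(h|U|_2+g|\delta|_{18}+|\tilde\sigma|_6\big)ds .
\]
Thus $\mathcal S\les\mathcal Z+\mathcal D$ for small $T$.

{\bf Step 3.} Estimate of $Z$. The quantity $\int Z\cdot j\,dx=\mu\|\g Z\|_2^2+\lambda\|\div Z\|_2^2$ is comparable to $\|\g Z\|_2^2$, and
\[
\frac12\frac d{dt}\int Z\cdot j\,dx=\int(\Psi-u_1\cdot\g Z)\cdot j\,dx-\int(w_1-w_2)(X_1)\cdot U\,d\pi_0 .
\]
By \eqref{Psi} and integration by parts, the first integral on the right is bounded by a multiple of
\[
\|\varkappa\|_{H^{-1}}\|\g Z\|_2+\int|\g u_1||\g Z|^2dx\les\big(t^{-3/16}h|\delta|_{18}+h|U|_2\big)\|\g Z\|_2 .
\]
In the second integral we use
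\[
(w_1-w_2)(X_1)=U-(\bar u_1-\bar u_2)-(v_1-v_2)(X_1)-\big(u_2(X_1)-u_2(X_2)\big).
\]
The constant drops out by \eqref{mean}. By \eqref{tr2}, $|u_2(X_1)-u_2(X_2)|_2\les h^{1/4}|\delta|_{18}$. Next, $p_1-p_2=(X_1)_\#(\varpi_1\pi_0)-(X_2)_\#(\varpi_1\pi_0)+n$. So \eqref{tr1}, \eqref{tr2} and \eqref{nbound} give
\[
|(v_1-v_2)(X_1)|_2\les\|p_1-p_2\|_{W^{-1,3}}\les|\delta|_{18}+|\sigma|_{3/2}\les\mathcal D+\mathcal S+\mathcal Z .
\]
Integrating in time, we obtain
\[
\mathcal Z^2\les\|h\|_{L^2(0,t)}\mathcal Z^2+(t^{5/16}+t^{3/8})\mathcal D\mathcal Z+t^{1/2}(\mathcal D+\mathcal S+\mathcal Z)\mathcal Z .
\]
Hence $\mathcal Z\les t^{5/16}\mathcal D$ for small $T$.

{\bf Step 4.} By \eqref{mean} and $\delta=Y-Z(X_1)$, we have $\mathcal D\les\beta+\mathcal Z$. Therefore
\[
\mathcal D+\mathcal S\les\beta,\qquad\mathcal Z\les t^{5/16}\beta .
\]
Moreover, $\zeta\les\|\g Z\|_4\les\|\g Z\|_2^{4/9}|U|_2^{5/9}$ by \eqref{Z20}. So
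\[
\int_0^t\zeta^2ds\les t^{4/9}\mathcal Z^2\les t^{77/72}\beta^2 .
\]
Summing over dyadic intervals gives $\int_0^ts^{-16/17}\zeta^2ds\les t^{1/17}\beta^2$, and hence $\int_0^tg\zeta\,ds\les t^{1/34}\beta$. The other terms of $\mathcal R$ are bounded by \eqref{Psi8} and $|\sigma|_6\les\mathcal S+|U|_2$.
\end{proof}

\begin{lemma}\label{Ylem}
For small $T$,
\begin{equation}\label{Yeq}
\big|[\dot Y]-[\mathcal V]\big|\les g|[Y]|+\mathcal R\,d^{1/2},
\end{equation}
and $\beta(t)\les t^{P/3}$.
\end{lemma}
\begin{proof}
By the definition of $\Psi$ and \eqref{split},
\[
\dot Y=\bar u_1-\bar u_2+\mathcal V+\nu^{-1}(K*n)(X_2)+\Psi(X_1)+w_2(X_1)-w_2(X_2).
\]
The functions $K*n$ and $\Psi$ have $C^{1/2}$ seminorms $\les\mathcal R$. Write $w_2(X_1)-w_2(X_2)=\int_0^1\g w_2(X_2+s\delta)\delta\,ds$. Since $|[\delta]|\le d$, we get
\[
\big|[w_2(X_1)-w_2(X_2)]\big|\les g|[\delta]|+g|\delta|_\infty d^{1/2}.
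\]
As $|[\delta]|\le|[Y]|+\zeta d^{1/2}$, this proves \eqref{Yeq}.

Let $\theta=1-3/P$. By \eqref{kernel},
\[
|K(z)-K(z')|\le C|z-z'|^\theta\big(|z|_\T^{-1-\theta}+|z'|_\T^{-1-\theta}\big),
\]
and $|z|_\T^{-1-\theta}\in L^{P/(P-1)}$. Both push-forwards of $\varpi_1\pi_0$ are bounded in $L^P$. Hence $|\mathcal V|_\infty\les(\beta+\zeta)^\theta$. Integrating \eqref{Yeq} and using Lemma \ref{inert}, we find
\[
\beta\les t\beta^\theta+t^{1/34}\beta .
\]
For small $T$ this gives $\beta^{3/P}\les t$.
\end{proof}

\section{Estimate of $M(T)$}

\begin{proof}[Proof of Proposition \ref{key}]
Fix the absolute constants
\[
\kappa=C_1+8C_0^2/c_0,\qquad P_0=\max\{200,\,6\kappa+6\}.
\]
Write $M=M(T)$, and let $y=|[Y]|/\Omega$ for a fixed pair of particles.

Since $|[\delta]|\le d$ and $\g Z$ is bounded, we have $|[Y]|\les\min(\beta,d)\le(\beta d)^{1/2}$. By \eqref{O1} and Lemma \ref{Ylem},
\[
y\les t^{P/6-\kappa}\le t .
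\]
So $M<\infty$ and $y(0+)=0$. We may assume $M>0$.

By \eqref{O1}, we have $\beta(t)\le Ct^\kappa M$. We also have $|[\delta]|\le(M+\tilde\zeta)\Omega$, where $\tilde\zeta=t^{-\kappa}\zeta$. Apply Lemma \ref{comm} with $\mathcal N=M+\tilde\zeta$, and combine it with \eqref{Yeq} and \eqref{O3}. For almost every pair and almost every $t$,
\[
\dot y+\Big(\frac{\kappa-C_1}t+\frac{c_0\Theta^2}{\gamma t}\Big)y-\frac{C_0\Theta}{\gamma t}(M+\tilde\zeta)\les gM+t^{-\kappa}\mathcal R .
\]
Whenever $y\ge M/4$, Young's inequality gives
\[
C_0\Theta(M+\tilde\zeta)\le c_0\Theta^2y+\frac{2C_0^2}{c_0}\Big(M+\frac{\tilde\zeta^2}M\Big)\le c_0\Theta^2y+(\kappa-C_1)y+\frac{C\tilde\zeta^2}M .
\]
At such times, since $\gamma\ge1$,
\[
\dot y\les\frac{\tilde\zeta^2}{tM}+gM+t^{-\kappa}\mathcal R .
\]
Apply Lemma \ref{inert} on dyadic intervals and sum. This yields
\[
\int_0^T\frac{\tilde\zeta^2}t\,dt\les T^{5/72}M^2,\qquad\int_0^Tt^{-\kappa}\mathcal R\,dt\les T^{1/34}M .
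\]
Since $y(0+)=0$, we conclude that $(y-M/4)_+\les T^{1/34}M$ on $(0,T]$, uniformly in the pair. For small $T$ this gives $M\le M/2$.
\end{proof}

Thus $M=0$, so $\beta=0$, and Lemma \ref{inert} gives $X_1=X_2$. It follows that $\rho_1=\rho_2$ and $\rho_1\dot u_1=\rho_2\dot u_2$. Hence $v_1=v_2$ and $w_1=w_2$, and then $\bar u_1=\bar u_2$ by \eqref{mean}.

The pair $(\rho,\rho u)$ is weakly continuous in time, and the class \eqref{class} is preserved when the initial time is moved forward. So the argument can be restarted at the last time up to which the two solutions agree. This proves Theorem \ref{main}(1).

\section{Short and long time estimates of $\g u$}

It remains to prove existence. We follow the scheme of \cite{H1,Des,HLX}. Approximate the data in $L^q\times H^1$ by smooth data with positive density and mean density $\bar\rho$, and take the corresponding local strong solutions \cite{Na,So}. In this section the implied constants depend only on $\mu,\lambda,\gamma,q,\bar\rho,N$. Put
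\[
A_0=\|\g u\|_2^2,\qquad A_1=\|\sqrt\rho\dot u\|_2^2,\qquad A_2=\|\g\dot u\|_2^2,
\]
\[
B=\frac\mu2\|\g u\|_2^2+\frac\lambda2\|\div u\|_2^2-\int(p-\bar p)\div u\,dx .
\]
Let $\mu_*=\min(\mu,\nu)$. Then $E'+\mu_*A_0\le0$. Multiply the momentum equation by $\dot u$, first directly and then after applying $\p_t+\div(u\,\cdot)$. This gives Hoff's inequalities \cite{H1}:
\begin{equation}\label{hoff}
|B'+A_1|\les\int(|\g u|+p)|\g u|^2dx,\qquad A_1'+\mu_*A_2\les\int(|\g u|+p)^2|\g u|^2dx .
\end{equation}

{\bf Step 1.} Short time. Suppose $\|\rho\|_q\le4N$ on $[0,T]$. As in Lemma \ref{basic},
\[
\|\g v\|_{20}\les1,\qquad\|\g w\|_2^2\les1+A_0,\qquad\|\g w\|_{20}^2\les A_1 .
\]
Hence $\|\g w\|_3^3\les(1+A_0)^{17/18}A_1^{5/9}$, and \eqref{hoff} gives $B'+\frac12A_1\les(1+A_0)^3$. Since $1+A_0$ is comparable to $B$ plus a constant, we obtain
\[
A_0(t)+\int_0^tA_1\,ds\les1
\]
for $t$ up to a uniform time.

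Next, $\|\g u\|_4^4\les1+A_1^{10/9}\les1+A_1^2$. So
\[
(tA_1)'+\mu_*tA_2\les1+A_1+A_1\cdot tA_1 .
\]
By Gronwall's lemma, $tA_1+\int_0^tsA_2\,ds\les1$. Thus Lemma \ref{basic} holds with uniform constants. From $\div u\ge-g$ we get $\|\rho(t)\|_r\le e^{\Gamma(t)}\|\rho(0)\|_r$ for $1\le r\le\infty$. This closes the assumption on a uniform interval $[0,T_0]$. After decreasing $T_0$, Lemma \ref{press} gives $p\le2\nu/(\gamma t)$.

{\bf Step 2.} Long time. Let $\hat p=\max\{8\nu/(\gamma T_0),\,4\bar\rho^\gamma\}$, so that $p\le\hat p$ on $[T_0/4,T_0]$. Assume $E_0\le1$. On $[0,T_0]$ we have
\[
|B|\les A_0^{1/2},\qquad\int_0^{T_0}t\big(\|\g u\|_4^4+\|p\|_4^4\big)dt\les1,\qquad\int_0^{T_0}A_0\,dt\les E_0 .
\]
Multiplying the first inequality in \eqref{hoff} by $t(T_0-t)$ and integrating gives $\int_0^{T_0}t(T_0-t)A_1\,dt\les E_0^{1/2}$. Hence there is $t_1\in[T_0/4,3T_0/4]$ with $(A_0+A_1)(t_1)\les E_0^{1/2}$.

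For $t\ge t_1$, as long as $p\le2\hat p$ and $A_1\le1$, we have
\[
\|p-\bar\rho^\gamma\|_2^2\les E,\qquad\|p-\bar p\|_2^2\les A_0+A_1,\qquad\|\g u\|_4^4\les A_0+A_1 .
\]
Then \eqref{hoff} gives
\[
A_1'+\mu_*A_2\les A_0+A_1,\qquad B'+\tfrac12A_1\les A_0 .
\]
Choose $N_1$ large, and then $N_2$ large. The function $A_1+N_1B+N_2E$ is then comparable to $A_0+A_1+E$, and its derivative is at most $-(A_0+A_1+\mu_*A_2)$. Therefore
\[
A_0+A_1+\int_{t_1}^t(A_0+A_1+A_2)\,ds\les E_0^{1/2}.
\]
For small $E_0$ we have $\bar p\le\hat p/2$. Along a path on which $p\ge\hat p$,
\[
\frac d{dt}\log p\le-\frac{\gamma\hat p}{2\nu}+\gamma\|\div w\|_\infty\les A_2,
\]
because $\|\div w\|_\infty\les A_2^{1/2}$. Thus $\log(p/\hat p)\les E_0^{1/2}$. If $E_0$ is small, both assumptions are strictly improved, so they hold as long as the solution exists.

{\bf Step 3.} Continuation. Each approximate density is bounded on the intervals above. With constants that now depend on the approximation,
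\[
\|\g u\|_\infty\les g+\log(e+\|\g\rho\|_4),\qquad\frac d{dt}\|\g\rho\|_4\les(1+\|\g u\|_\infty)\|\g\rho\|_4+g .
\]
Hence $\|\g\rho\|_4$, $\|1/\rho\|_\infty$ and $\|u\|_{H^2}$ stay finite, and the strong solution continues, as in \cite{HLX}. So the approximate solutions $(\rho^k,u^k)$ exist on $[0,T_0]$, and on $[0,\infty)$ if $E_0\le\varepsilon_0$.

{\bf Step 4.} Passage to the limit. The sequence $u^k$ is bounded in $L^\infty H^1$, and $u^k_t=\dot u^k-u^k\cdot\g u^k$ is bounded in $L^2_{loc}((0,T];L^{3/2})$. Along a subsequence, $u^k\to u$ in $L^2(0,T;L^r)$ for all $r<\infty$, and $\rho^k\to\rho$ in $C([0,T];W^{-1,3})$.

Since $\div w^k$ is bounded in $L^2W^{1,3/2}$, the weak limit of $\rho^k\div w^k$ is the product of the weak limits. The same holds for $\rho^k\bar p^k$. Denote weak limits by $\langle\cdot\rangle$. The monotonicity of the pressure gives
\[
\nu\big(\langle\rho\div u\rangle-\rho\div u\big)=\langle\rho p\rangle-\rho\langle p\rangle\ge0 .
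\]
The limit density is renormalized, so
\[
\int\big(\langle\rho\log\rho\rangle-\rho\log\rho\big)(t)\,dx=-\int_0^t\!\!\int\big(\langle\rho\div u\rangle-\rho\div u\big)dxds\le0 .
\]
By strict convexity, $\rho^k\to\rho$ strongly, as in \cite{L}. Hence $(\rho,u)$ solves \eqref{ns}. The bounds \eqref{class} and $p\le2\nu/(\gamma t)$ pass to the limit. This proves parts (2) and (3) and completes the proof of Theorem \ref{main}.

\end{document}
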